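\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of boundary formation]{Boundary formation between competing species in a graded medium: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two species that inhibit each other and diffuse slowly along opposite gradients divide the medium into two territories. Perthame, Qui\~ninao and Touboul showed that, as the diffusion vanishes, the border settles at the point where an associated traveling wave has speed zero. We give a short proof of their theorem based on the maximum principle. A comparison with a sine function shows that a monotone steady state cannot linger near an unstable equilibrium. This classifies all its blow-up limits, and gives both the territories and the standing wave between them. Sliding one wave over another then shows that the border is unique.
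\end{abstract}

\maketitle

\section{Introduction}

Two classical mechanisms account for the division of an embryonic tissue into territories. In Turing's \cite{Tu}, substances that react and diffuse create borders whose position depends on the initial state. In Wolpert's \cite{Wo}, each cell reads its position from a morphogen gradient, so that a border has a prescribed place but is exposed to noise. Qui\~ninao, Prochiantz and Touboul \cite{QPT} combined the two. Perthame, Qui\~ninao and Touboul \cite{PQT} then analyzed the resulting system and found that an arbitrarily small diffusion selects one sharp border.

This paper gives a simpler proof of the main theorem of \cite{PQT}. It starts from the fact that the slope of a monotone steady state is a positive supersolution of the linearized system. Such a steady state can therefore stay near an unstable equilibrium only over a bounded number of diffusion lengths.

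\subsection{Biological background}

The unknowns $A$ and $B$ are the concentrations of two transcription factors in a nervous tissue, represented by $[0,1]$. Each factor represses the other, and morphogens favor $A$ on the left and $B$ on the right. In a central zone an isolated cell can adopt either fate. The factors also pass between neighboring cells, at a small rate $\e$, and the question is how this exchange decides the fate of the central zone.

\subsection{The model and the main result}

For $d_A,d_B,\e>0$ we consider
\begin{equation}\label{eq:ell}
-\e d_A A''=A\,H_A(x,A,B),\qquad -\e d_B B''=B\,H_B(x,A,B),\qquad 0<x<1,
\end{equation}
with the Robin conditions
\begin{equation}\label{eq:bc}
\begin{cases}
A(0)-\sqrt\e A'(0)=F_A(0),\qquad & A(1)+\sqrt\e A'(1)=0,\\[3pt]
B(0)-\sqrt\e B'(0)=0, & B(1)+\sqrt\e B'(1)=F_B(1).
\end{cases}
\end{equation}
The parabolic problem is obtained by adding $\partial_tA$ and $\partial_tB$ to the left-hand sides of \eqref{eq:ell}. The functions $H_A,H_B$ are $C^2$ on $[0,1]\times[0,\infty)^2$. An \emph{equilibrium at $x$} is a nonnegative zero of $(AH_A,BH_B)(x,\cdot,\cdot)$. We are given $0<x_b<x_a<1$ and assume the following.
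\begin{itemize}
\item[(H1)] For $0<x<1$ and $A,B>0$,
\[
H_A(x,0,0)>0,\quad H_B(x,0,0)>0,\quad \partial_xH_A<0<\partial_xH_B,\quad \partial_BH_A<0,\quad \partial_AH_B<0 .
\]
\item[(H2)] At each $x\in[0,1]$ there are equilibria $(F_A(x),0)$ and $(0,F_B(x))$ with $F_A,F_B>0$. The Jacobian matrix has negative eigenvalues at the first for $0<x<x_a$, and at the second for $x_b<x<1$. Moreover
\[
H_B(x,F_A(x),0)>0\ \text{ for }x>x_a,\qquad H_A(x,0,F_B(x))>0\ \text{ for }x<x_b .
\]
\item[(H3)] Apart from these two and $(0,0)$, the only equilibrium is a positive one, present for $x_b<x<x_a$, at which $\partial_AH_A\,\partial_BH_B-\partial_BH_A\,\partial_AH_B<0$.
\end{itemize}
These are the assumptions of \cite{PQT}, where the list of equilibria is likewise taken to be complete (see Section~3.1 there). We omit two sign conditions at the positive equilibrium that we do not need.

A \emph{wave at $x\in(0,1)$ with speed $c$} is a solution on $\R$ of
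\begin{equation}\label{eq:tw}
\begin{cases}
-d_Aa''-ca'=a\,H_A(x,a,b),\qquad a'\le0,\\[3pt]
-d_Bb''-cb'=b\,H_B(x,a,b),\qquad\, b'\ge0,\\[3pt]
(a,b)(-\infty)=(F_A(x),0),\qquad (a,b)(+\infty)=(0,F_B(x)).
\end{cases}
\end{equation}
It is a \emph{standing wave} if $c=0$. The following statement contains \cite[Theorem 1.1]{PQT}.

\begin{theo}\label{th:main}
Assume {\rm(H1)--(H3)}. For every $\e>0$, problem \eqref{eq:ell}--\eqref{eq:bc} has a classical solution with
\[
A_\e'<0<B_\e'\quad\text{on }[0,1],
\]
which is the limit as $t\to\infty$ of the parabolic solution with initial datum $(0,F_B(1))$. There is a point $x^*\in[x_b,x_a]$ with the following properties.
\begin{itemize}
\item[(i)] As $\e\to0$,
\begin{equation}\label{eq:lim}
(A_\e,B_\e)(x)\longrightarrow (A_0,B_0)(x):=
\begin{cases}(F_A(x),0),&0<x<x^*,\\ (0,F_B(x)),&x^*<x<1.\end{cases}
\end{equation}
Both $A_0$ and $B_0$ jump at $x^*$, and their supports are $[0,x^*]$ and $[x^*,1]$.
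\item[(ii)] The point $x^*$ is the only one at which there is a wave with $c=0$. Every wave at $x<x^*$ has $c>0$, and every wave at $x>x^*$ has $c<0$. Waves at points $x\in(x_b,x_a)$ are unique up to translation, and their speed $c(x)$ is strictly decreasing in $x$.
\end{itemize}
\end{theo}

The only earlier proof we know is that of \cite{PQT}. It obtains (i) from $BV$ compactness, a lower bound at the boundary, a WKB transformation and viscosity solutions of two eikonal equations. A blow-up follows, with separate arguments to exclude the zero state and the saddle. Uniqueness of $x^*$ comes from differentiating the wave in $x$ and testing against a Krein--Rutman solution of the adjoint problem on $\R$. Here Lemma~\ref{le:blow} replaces all the steps before the last. Proposition~\ref{pr:slide} replaces the last, and needs neither a differentiable family of waves nor an adjoint problem.

We keep from \cite{PQT} the passage to a cooperative system, the initial datum, and the blow-up at the point where $A_\e=B_\e$. The other tools are also known. Monotone iteration is used as in Sattinger \cite{Sa}. That monotone solutions and their limits are stable is familiar from work on De Giorgi's conjecture \cite{AC}, and restrictions on waves with an unstable end state appear in \cite{VVV}. Our contribution is to apply this principle before letting $\e\to0$, so that it also constrains constant blow-up limits. Proposition~\ref{pr:slide} is an instance of the sliding method of Berestycki and Nirenberg \cite{BN}; see \cite{Ch,VVV} for uniqueness of bistable fronts and \cite{GL} for sliding in competition systems. For Lotka--Volterra systems, monotonicity of the speed in the parameters is due to Kan-on \cite{Ka}. Existence of bistable waves is classical \cite{Ga,VVV,FZ}, but we do not use it: the proof constructs the standing wave.

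We work with the unknown $U=(A,-B)$ in the quadrant $\{U_1\ge0\ge U_2\}$, and set
\[
D=\operatorname{diag}(d_A,d_B),\qquad f(x,U)=(AH_A,-BH_B),\qquad M=\partial_Uf,
\]
\[
E^+(x)=(F_A(x),0),\qquad E^-(x)=(0,-F_B(x)).
\]
Inequalities between vectors, strict or not, are meant in each component, as are maxima and minima. Problem \eqref{eq:ell}--\eqref{eq:bc} becomes
\begin{equation}\label{eq:U}
-\e DU''=f(x,U),\qquad U(0)-\sqrt\e U'(0)=E^+(0),\qquad U(1)+\sqrt\e U'(1)=E^-(1).
\end{equation}
By (H1) the system is cooperative and nonincreasing in $x$:
\begin{equation}\label{eq:coop}
M_{12}\ge0,\qquad M_{21}\ge0,\qquad \partial_xf\le0,
\end{equation}
with strict inequalities when $0<x<1$ and $A,B>0$. A wave at $x$ becomes a nonincreasing solution $V=(a,-b)$ of $-DV''-cV'=f(x,V)$ going from $E^+(x)$ to $E^-(x)$.

\begin{lemme}\label{le:eq}
The maps $E^\pm$ are nonincreasing on $(0,1)$. If $0<x<1$, $f(x,E)=0$ and $M(x,E)$ has no positive eigenvalue, then either $E=E^+(x)$ and $x\le x_a$, or $E=E^-(x)$ and $x\ge x_b$.
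\end{lemme}

\begin{proof}
For $x<x'$ we have $H_A(x',0,0)>0\ge H_A(x',F_A(x),0)$. So $H_A(x',\cdot,0)$ has a zero in $(0,F_A(x)]$, which is $F_A(x')$ by (H3). In the same way $F_B(x)\le F_B(x')$.

At $(0,0)$ the matrix $M$ is diagonal with positive entries, and at the positive equilibrium its determinant is negative. At $E^+(x)$ it is triangular and has the eigenvalue $H_B(x,F_A(x),0)$, which is positive for $x>x_a$. The case of $E^-(x)$ is symmetric.
\end{proof}

Section~\ref{s:par} constructs the steady state. Section~\ref{s:lim} proves \eqref{eq:lim} along subsequences and produces a standing wave. Section~\ref{s:front} shows that $x^*$ is unique, and Section~\ref{s:app} returns to the biological example.

\section{The parabolic problem and its steady state}\label{s:par}

Fix $\e>0$ and let $Q=\{U: E^-(1)\le U\le E^+(0)\}$. By \eqref{eq:coop},
\begin{equation}\label{eq:box}
f(x,E^-(1))\ge0\ge f(x,E^+(0))\qquad\text{for }0\le x\le1 .
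\end{equation}

\subsection{Monotonicity in space}

Choose $K>0$ such that $g(x,U)=f(x,U)+KU$ is nondecreasing in $U$ on $[0,1]\times Q$. Then $KE^-(1)\le g\le KE^+(0)$ there. For continuous $U:[0,1]\to Q$, let $Z=TU$ solve the two scalar linear equations
\[
-\e DZ''+KZ=g(x,U(x))
\]
with the boundary conditions of \eqref{eq:U}. The map $T$ preserves order, by the maximum principle.

\begin{lemme}\label{le:T}
If $U\in C^1([0,1];Q)$ is nonincreasing, then $Z=TU$ takes values in $Q$ and $Z'<0$ on $[0,1]$.
\end{lemme}

\begin{proof}
Each component $z$ of $E^+(0)-Z$ or of $Z-E^-(1)$ satisfies $-\e d_iz''+Kz\ge0$, with nonnegative Robin data that are not both zero. By the strong maximum principle and Hopf's lemma, $z>0$ on $[0,1]$. The boundary conditions now give $Z'(0)<0$ and $Z'(1)<0$. Since $g(x,U(x))$ is nonincreasing, $-\e D(Z')''+KZ'\le0$, and so $Z'<0$ throughout.
\end{proof}

The iterates $T^nE^-(1)$ are thus nonincreasing in $x$, nondecreasing in $n$, and bounded in $C^2$. They converge in $C^1$ to a fixed point $U_\e=(A_\e,-B_\e)$ of $T$, which is a $C^3$ solution of \eqref{eq:U}. Lemma~\ref{le:T}, applied to $U_\e$ itself, gives $U_\e'<0$. Any solution with values in $Q$ is a fixed point of $T$ and lies above all the iterates, so $U_\e$ is the smallest one.

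\subsection{Long-time behavior}\label{ss:time}

We use the standard theorem on sub- and supersolutions (\cite{Sa}; \cite[Chapters 8 and 10]{Pao} for systems). Suppose that a $C^1$ system is cooperative on a rectangle $Q$, that the lower and upper corners of $Q$ satisfy \eqref{eq:box}, and that the Robin data lie in $Q$. Then continuous initial data with values in $Q$ give global parabolic solutions with values in $Q$, and ordered data give ordered solutions. As $t\to\infty$, the solutions starting from the lower and upper corners converge monotonically to the smallest and the largest steady state in $Q$, respectively.

Hence the solution starting from $E^-(1)$ converges to $U_\e$. This proves the first assertion of Theorem~\ref{th:main}.

\section{Vanishing diffusion and position of the front}\label{s:lim}

From now on we use only that $U_\e$ solves \eqref{eq:U}, takes values in $Q$, and satisfies $U_\e'<0$.

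\subsection{Blow-up limits}

\begin{lemme}\label{le:blow}
Let $\e_k\to0$ and $x_k\to\xi\in(0,1)$. Along a subsequence, $V_k(y)=U_{\e_k}(x_k+\sqrt{\e_k}\,y)$ converges in $C^2_{\rm loc}(\R)$ to a function $V$, and one of the following holds:
\begin{itemize}
\item[(a)] $V\equiv E^+(\xi)$ and $\xi\le x_a$;
\item[(b)] $V\equiv E^-(\xi)$ and $\xi\ge x_b$;
\item[(c)] $V$ is a standing wave at $\xi$ and $x_b\le\xi\le x_a$.
\end{itemize}
\end{lemme}

\begin{proof}
We have $-DV_k''=f(x_k+\sqrt{\e_k}\,y,V_k)$, so $V_k$ and $V_k''$ are uniformly bounded. A subsequence converges in $C^2_{\rm loc}$ to a bounded nonincreasing solution of $-DV''=f(\xi,V)$. Let $E$ be either of the limits $V(\pm\infty)$. At that end $-DV''$ tends to $f(\xi,E)$, which must vanish because $V$ is bounded. We claim that $M(\xi,E)$ has no positive eigenvalue. The three cases then follow from Lemma~\ref{le:eq} and the monotonicity of $V$.

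Suppose the claim is false. By \eqref{eq:coop} and the Perron--Frobenius theorem, $M(\xi,E)p=\lambda p$ for some $\lambda>0$ and some nonzero $p\ge0$. Fix $\omega>0$ with $\omega^2\max(d_A,d_B)<\lambda$, and write $M_k(y)=M(x_k+\sqrt{\e_k}\,y,V_k(y))$. Take an interval $J=[y_0,y_0+\pi/\omega]$ far enough toward the end in question, and then $k$ large enough, so that
\begin{equation}\label{eq:unst}
(M_kp)_i>\omega^2d_ip_i\quad\text{on $J$, for each $i$ with }p_i>0 .
\end{equation}
The slope $P=-V_k'$ is positive. Differentiating the equation for $V_k$ gives
\[
-DP''=M_kP-\sqrt{\e_k}\,\partial_xf\ \ge\ M_kP .
\]
Let $\phi(y)=\sin\omega(y-y_0)$, and let $\theta>0$ be the largest number such that $P\ge\theta\phi p$ on $J$. Equality holds in some component $i$ at some point. There $\phi p_i>0$, since $P>0$. The point is therefore an interior minimum of $P_i-\theta\phi p_i$, and at it
\[
\theta\phi\,\omega^2d_ip_i\ \ge\ -d_iP_i''\ \ge\ (M_kP)_i\ \ge\ \theta\phi\,(M_kp)_i ,
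\]
the last step because the off-diagonal entries of $M_k$ are nonnegative. This contradicts \eqref{eq:unst}.
\end{proof}

\subsection{The two territories}

\begin{prop}\label{pr:sub}
Every sequence $\e\to0$ has a subsequence along which \eqref{eq:lim} holds, for some $x^*\in[x_b,x_a]$ at which there is a standing wave.
\end{prop}

\begin{proof}
Apply Lemma~\ref{le:blow} at a fixed point $x$. If $x<x_b$, only (a) is possible, so $U_\e(x)\to E^+(x)$. If $x>x_a$, only (b) is possible, so $U_\e(x)\to E^-(x)$. For small $\e$ the decreasing function $A_\e-B_\e$ therefore has a unique zero $x_\e$, and along a subsequence $x_\e\to x^*\in[x_b,x_a]$.

A blow-up limit $(a,-b)$ at the points $x_\e$ satisfies $a(0)=b(0)$. This excludes (a) and (b), so it is a standing wave at $x^*$.

For fixed $x\in(0,x^*)$, every blow-up limit at $x$ satisfies $a\ge b$ on $\R$. This excludes (b) and (c), so $U_\e(x)\to E^+(x)$. For $x\in(x^*,1)$ we have $a\le b$ instead, and $U_\e(x)\to E^-(x)$.
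\end{proof}

\section{Characterization of the front}\label{s:front}

Every wave satisfies $V'<0$, and in particular $a,b>0$. Indeed, $z=-V_i'$ is nonnegative, is not identically zero, and satisfies $-d_iz''-cz'\ge M_{ii}z$, so the strong maximum principle applies.

\begin{prop}\label{pr:slide}
Let $V$ be a wave at $\xi$ with speed $c$, and $W$ a wave at $\zeta$ with speed $\tilde c$, where $\xi\le\zeta$, $\xi<x_a$ and $\zeta>x_b$. If $c\le\tilde c$, then $\xi=\zeta$, $c=\tilde c$, and $W$ is a translate of $V$.
\end{prop}

\begin{proof}
Write $V^s=V(\cdot-s)$. Subtracting the equations, we find that at a local maximum of $W_i-V_i^s$,
\begin{equation}\label{eq:max}
0\le f_i(\zeta,W)-f_i(\xi,V^s)+(\tilde c-c)W_i' .
\end{equation}
Since $(\tilde c-c)W_i'\le0$ and $\partial_xf\le0$, at such a point we also have
\begin{equation}\label{eq:max2}
f_i(x,V^s)\le f_i(x,W)\qquad\text{for both $x=\xi$ and $x=\zeta$.}
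\end{equation}

By (H2), the matrices $M(\xi,E^+(\xi))$ and $M(\zeta,E^-(\zeta))$ are upper and lower triangular, respectively, with negative diagonals. Take $p=(1,\delta)$ and $q=(\delta,1)$ with $\delta>0$ small. We can then fix $R>0$ so large that $V(-R)\ge W(R)$ and
\begin{equation}\label{eq:stab}
\begin{aligned}
M(\xi,U)\,p&<0\quad\text{for } V(-R)\le U\le E^+(\xi),\\
M(\zeta,U)\,q&<0\quad\text{for } E^-(\zeta)\le U\le W(R).
\end{aligned}
\end{equation}

\smallskip
\noindent{\it 1st step. If $s\le 2R$ and $W\le V^s$ on $[s-R,R]$, then $W\le V^s$ on $\R$.}

Suppose the inequality fails somewhere in $(-\infty,s-R)$. At $-\infty$, the difference $W-V^s$ tends to $E^+(\zeta)-E^+(\xi)\le0$. So the supremum $\eta>0$ of $(W_i-V_i^s)/p_i$, over $i$ and over this half-line, is attained for some $i$ at an interior point. At that point put $\widehat W=\max(W,V^s)$. Then $\widehat W_i=W_i$, and $\widehat W-V^s\le\eta p$ with equality in component $i$. Also $V(-R)\le V^s\le\widehat W\le E^+(\xi)$. By \eqref{eq:max2}, \eqref{eq:coop}, the mean value theorem and \eqref{eq:stab},
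\[
0\le f_i(\xi,W)-f_i(\xi,V^s)\le f_i(\xi,\widehat W)-f_i(\xi,V^s)\le\eta\,\big(M(\xi,U)p\big)_i<0
\]
for some $U$ between $V^s$ and $\widehat W$, a contradiction.

On $(R,\infty)$ the argument is the same, with $\zeta$ and $q$ in place of $\xi$ and $p$, and with the pair $\min(W,V^s)\le W$ in place of $V^s\le\widehat W$. That pair lies between $E^-(\zeta)$ and $W(R)$ because $E^-(\zeta)\le E^-(\xi)$.

\smallskip
\noindent{\it 2nd step. Some translate of $V$ touches $W$ from above.}

For $s=2R$, the hypothesis of the first step reads $W(R)\le V(-R)$, so $W\le V^{2R}$ on $\R$. The inequality $W\le V^s$ fails for very negative $s$, since $V_1^s(0)\to0<W_1(0)$ as $s\to-\infty$. Let $s$ be the smallest shift for which it holds. If $W<V^s$ everywhere, then $W\le V^{s'}$ on the compact interval $[s-R-1,R]$ for $s'$ slightly less than $s$. The first step extends this to $\R$, contradicting the choice of $s$. Hence $W_i=V_i^s$ for some $i$ at some point $y_0$.

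\smallskip
\noindent{\it 3rd step. The two waves coincide.}

At $y_0$, inequality \eqref{eq:max} reads
\[
0\le\big[f_i(\zeta,W)-f_i(\xi,W)\big]+\big[f_i(\xi,W)-f_i(\xi,V^s)\big]+(\tilde c-c)W_i' .
\]
All three terms are nonpositive, so all vanish. The inequalities \eqref{eq:coop} are strict here, and $W_i'<0$. We get in turn $\xi=\zeta$, $W(y_0)=V^s(y_0)$ and $c=\tilde c$. Since $W\le V^s$, also $W'(y_0)=(V^s)'(y_0)$. Uniqueness for the Cauchy problem gives $W=V^s$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:main}]
Proposition~\ref{pr:slide} applies to any two points $\xi<\zeta$ of $[x_b,x_a]$, and shows that the speed at $\xi$ is strictly larger than the speed at $\zeta$. So at most one point of $[x_b,x_a]$ carries a standing wave. The point $x^*$ of Proposition~\ref{pr:sub} is thus independent of the subsequence, and \eqref{eq:lim} holds for the whole family. By Lemma~\ref{le:eq}, $A_0\ge F_A(x^*)>0$ to the left of $x^*$ and $B_0\ge F_B(x^*)>0$ to the right. This proves (i).

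Comparison with the standing wave gives the sign of $c$ at the other points of $[x_b,x_a]$. The case $\xi=\zeta$ of Proposition~\ref{pr:slide} gives uniqueness on $(x_b,x_a)$. Finally, if $x<x_b$ and $c\le0$, then (H2) yields $-d_Aa''=ca'+aH_A>0$ near $+\infty$. A positive function cannot be concave and strictly decreasing there. The same argument for $b$ near $-\infty$ excludes $c\ge0$ when $x>x_a$. This proves (ii).
\end{proof}

\section{Application}\label{s:app}

The model of neuronal differentiation in \cite[Section 5]{PQT} is
\[
H_A=F_A(x)-A-s_AB,\qquad H_B=F_B(x)-B-s_BA,
\]
with $s_A,s_B>0$, $s_As_B>1$, and positive $C^2$ gradients such that $F_A'<0<F_B'$. The points $0<x_b<x_a<1$ are given by $F_A(x_b)=s_AF_B(x_b)$ and $F_B(x_a)=s_BF_A(x_a)$.

Assumption (H1) is immediate. The eigenvalues are $-F_A$ and $F_B-s_BF_A$ at $(F_A,0)$, and $-F_B$ and $F_A-s_AF_B$ at $(0,F_B)$, which gives (H2). The only common zero of $H_A$ and $H_B$ is
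\[
\frac{(s_AF_B-F_A,\ s_BF_A-F_B)}{s_As_B-1}.
\]
It is positive exactly for $x_b<x<x_a$, and the determinant in (H3) equals $1-s_As_B<0$. So Theorem~\ref{th:main} applies. Locating $x^*$ amounts to finding the sign of the speed of a Lotka--Volterra front; see \cite{NO,MXZ} for recent results on that question.

\begin{remark}
The paper \cite{PQT} closes by asking about initial data that are not monotone. The proof above gives a partial answer under (H1)--(H3). The iterates $T^nE^+(0)$ decrease to the largest steady state in $Q$, which has negative derivative by Lemma~\ref{le:T}. By Sections~\ref{s:lim} and~\ref{s:front} it also satisfies \eqref{eq:lim}, with the same $x^*$. By Section~\ref{ss:time}, a parabolic solution with values in $Q$ is trapped, as $t\to\infty$, between the smallest and the largest steady state. Hence, for all continuous initial data with $0\le A\le F_A(0)$ and $0\le B\le F_B(1)$,
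\[
\lim_{\e\to0}\ \limsup_{t\to\infty}\ \big|(A_\e,B_\e)(t,x)-(A_0,B_0)(x)\big|=0,\qquad x\in(0,1)\setminus\{x^*\}.
\]
We do not claim that the steady state is unique for fixed $\e$.
\end{remark}

\end{document}
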